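\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\term}[1]{\textsf{\textbf{#1}}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title[Koszul binomial edge ideals: a short proof]
{A short proof of the characterization of Koszul binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

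\begin{document}

\begin{abstract}
LaClair, Mastroeni, McCullough, and Peeva, completing work of Ene, Herzog,
and Hibi, showed that the graphs with a Koszul binomial edge ideal are
exactly the chordal graphs with no induced claw or tent. We give a short,
self-contained proof of both implications over any field. Sufficiency
follows by deleting one vertex at a time, and needs neither the theory of
strongly chordal graphs nor the formula for the colon by an edge binomial.
For necessity, one counting test excludes the cycles, the claw, and the
tent. No Gr\"obner bases or syzygy matrices are computed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a field $\kk$ of any characteristic. A standard graded $\kk$-algebra
$R$ is called \term{Koszul} when the differentials in the minimal graded
$R$-free resolution of $\kk$ are matrices of linear forms. The notion goes
back to Priddy \cite{Pr}; see \cite{CDR} for a survey of the commutative
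case. This paper concerns the following algebras, introduced in
\cite{HHHKR} and \cite{Oh}.

\begin{defn}
Let $G$ be a finite simple graph with vertex set $V$, and put
$S_G=\kk[x_i,y_i\mid i\in V]$. The \term{binomial edge ideal} of $G$ is
\[
J_G=\big(x_iy_j-x_jy_i \bigm| \{i,j\}\in E(G)\big)\subseteq S_G .
\]
We write $R_G=S_G/J_G$, and we call $J_G$ Koszul when $R_G$ is.
\end{defn}

A graph is \term{$H$-free} if none of its induced subgraphs is isomorphic
to $H$, and \term{chordal} if it is $C_n$-free for every cycle $C_n$ of
length $n\ge4$. The two other graphs that matter here, the \term{tent} and
the \term{claw}, are drawn in Figure~\ref{fig}.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[dot/.style={circle,draw,fill=black!50,inner sep=1.8pt}]
\node[dot,label=above:$v$] (v) at (0,1.3) {};
\node[dot,label=left:$p$]  (p) at (-0.75,0) {};
\node[dot,label=right:$q$] (q) at (0.75,0) {};
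\node[dot,label=below:$a$] (a) at (-1.5,-1.3) {};
\node[dot,label=below:$s$] (s) at (0,-1.3) {};
\node[dot,label=below:$b$] (b) at (1.5,-1.3) {};
\draw (v)--(p)--(a)--(s)--(b)--(q)--(v) (p)--(q)--(s)--(p);
\node[dot] (o) at (5.5,-0.4) {};
\node[dot] (l1) at (5.5,1.1) {};
\node[dot] (l2) at (4.2,-1.3) {};
\node[dot] (l3) at (6.8,-1.3) {};
\draw (o)--(l1) (o)--(l2) (o)--(l3);
\end{tikzpicture}
\end{center}
\caption{The tent and the claw}\label{fig}
\end{figure}

Ene, Herzog, and Hibi \cite{EHH1} proved, partly by computer, that an
induced claw, tent, or cycle of length at least four prevents $J_G$ from
being Koszul. LaClair, Mastroeni, McCullough, and Peeva \cite{LMMP} proved
that there are no other obstructions, and they replaced the computer checks
by arguments valid in every characteristic. Our purpose is to give a
simpler proof of their theorem.

\begin{theorem}[{\cite[1.2]{LMMP}}]\label{main}
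For every graph $G$, the ring $R_G$ is Koszul exactly when $G$ is chordal,
claw-free, and tent-free.
\end{theorem}

By a theorem of Farber \cite{Fa}, these are the same as the claw-free
strongly chordal graphs; see \cite[2.4]{LMMP}. We do not use that
description.

In \cite{LMMP}, sufficiency is proved by deleting edges. The edge is found
through Farber's characterizations of strongly chordal graphs, and its
removal is controlled by the formula of Mohammadi and Sharifan \cite{MS}
for the colon by an edge binomial. A theorem on algebra retracts and a
change-of-rings theorem then complete the induction. Necessity takes four
separate arguments, for long cycles, the $4$-cycle, the claw, and the tent.
They draw on Gr\"obner bases, on Betti numbers of closed graphs, and on
restrictions on Koszul algebras from \cite{Bl,BHI,Ke}. For the tent, the
linear strand of an infinite resolution is computed through four steps.

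From \cite{LMMP} we keep the idea of an induction that combines algebra
retracts with a vertex whose neighbors have nested neighborhoods. We delete
the whole vertex, however, rather than an edge. The colon formula can then
be replaced by the fact that $x_v$ is a nonzerodivisor when $v$ is
simplicial. We also construct the vertex directly, so Farber's theorems are
not needed. For necessity, we observe that the squarefree part of a linear
resolution is determined by counting vertices in connected components, and
that it cannot skip a step. Each forbidden graph would force it to skip
one.

Section~\ref{suff} proves sufficiency. Section~\ref{count} sets up the
counting test, and Section~\ref{obs} applies it. Of the results listed
above we use only the one on retracts, and its short proof is included. The
only prerequisites are minimal graded free resolutions and the long exact
sequence of $\Tor$.

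\section{Koszulness by Vertex Deletion}\label{suff}

\noindent
This section establishes one half of Theorem~\ref{main}.

\begin{theorem}\label{if}
The ring $R_G$ of a chordal, claw-free, tent-free graph $G$ is Koszul.
\end{theorem}

We begin with the graph theory. For $W\subseteq V$, let $G[W]$ be the
subgraph induced on $W$, and let $G\setminus W=G[V\setminus W]$. Braces
around one-element sets are often dropped. We write $N(v)$ for the set of
neighbors of $v$, and we put $N[v]=N(v)\cup v$ and
$N[W]=\bigcup_{w\in W}N[w]$. A \term{clique} is a set of pairwise adjacent
vertices, and $v$ is \term{simplicial} if $N(v)$ is a clique.

The vertex produced by the next proof is simple in the sense of \cite{Fa}.
The choice of a maximal connected set is a familiar device from proofs of
Dirac's theorem \cite{Di} on simplicial vertices.

\begin{lemma}\label{vertex}
Let $G$ be a nonempty chordal, claw-free, tent-free graph. There are a
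vertex $v$ and an ordering $v=u_0,u_1,\dots,u_r$ of $N[v]$ such that $u_k$
is simplicial in $G\setminus\{u_0,\dots,u_{k-1}\}$ for $0\le k\le r$. In
particular, $v$ is simplicial in $G$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and not complete. Choose a nonempty set
$C\subseteq V$ that is maximal subject to $G[C]$ being connected and
$N[C]\ne V$. The sets $B=N[C]\setminus C$ and $D=V\setminus N[C]$ are
nonempty, and no edge joins $C$ to $D$. For $p\in B$, maximality gives
$N[C\cup p]=V$, so $p$ is adjacent to every vertex of $D$. Pick any
$v\in D$, and write $N_C(u)=N(u)\cap C$.

If $p\in B$, then $p$ has neighbors in both $C$ and $D$. As $p$ is not the
center of an induced claw, both $N_C(p)$ and $D$ are cliques. The set $B$
is a clique too. Indeed, if $p,q\in B$ were not adjacent, then $v$ and a
shortest path from $p$ to $q$ in $G[C\cup\{p,q\}]$ would form an induced
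cycle of length at least four. Thus $N[v]=B\cup D=V\setminus C$ is a
clique.

We claim that the sets $N_C(p)$ for $p\in B$ are totally ordered by
inclusion. If not, there are $p,q\in B$ and an induced path
$w_0,\dots,w_\ell$ in $G[C]$ with
\[
w_0\in N_C(p)\setminus N_C(q)\qquad\text{and}\qquad
w_\ell\in N_C(q)\setminus N_C(p).
\]
On this path, let $w_i$ be the last neighbor of $p$ and $w_j$ the first
neighbor of $q$, so that $i<\ell$ and $j\ge1$. Since $N_C(p)$ and $N_C(q)$
are cliques, $i\le1$ and $j\ge\ell-1$. If $i<j$, then $p,w_i,\dots,w_j,q$
is an induced cycle of length at least four. Otherwise $i=j=1$ and
$\ell=2$, and $\{v,p,q,w_0,w_1,w_2\}$ induces the tent of
Figure~\ref{fig}, with $(a,s,b)=(w_0,w_1,w_2)$. This proves the claim.

Since $N_C(u)=\emptyset$ for $u\in D$, we can list $N[v]$ as
$v=u_0,\dots,u_r$ with $N_C(u_0)\subseteq\dots\subseteq N_C(u_r)$. The
neighbors of $u_k$ in $G\setminus\{u_0,\dots,u_{k-1}\}$ form the set
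$\{u_{k+1},\dots,u_r\}\cup N_C(u_k)$. Both parts are cliques, and the
inclusions show that each vertex of the first is adjacent to each vertex of
the second.
\end{proof}

We turn to the ring $R_G$ of an arbitrary graph. It is $\ZZ^V$-graded by
$\deg x_i=\deg y_i=\e_i$, the $i$-th unit vector. The \term{support} of a
monomial of $S_G$ is the set of vertices $i$ such that $x_i$ or $y_i$
divides it. The next lemma is an instance of the standard description of a
binomial quotient by moves on monomials; compare \cite{DES,HHHKR}.

\begin{lemma}\label{basis}
The distinct images of the monomials of $S_G$ form a $\kk$-basis of $R_G$.
Two monomials have the same image exactly when they have the same
multidegree, hence the same support $W$, and on each connected component of
$G[W]$ they have the same total degree in the $y$-variables.
\end{lemma}

\begin{proof}
The vector space $J_G$ is spanned by the differences $mx_iy_j-mx_jy_i$,
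where $m$ is a monomial and $\{i,j\}$ is an edge. So $R_G$ has as a basis
the classes of monomials under the equivalence relation generated by the
moves $mx_iy_j\leftrightarrow mx_jy_i$. These moves preserve the stated
data.

Conversely, view a monomial of multidegree $(\alpha_i)_{i\in V}$ as having
$\alpha_i$ slots at vertex $i$, each holding a letter $x$ or $y$. Swapping
the letters in two slots at equal or adjacent vertices does not change its
class. The transpositions along the edges of a connected graph generate the
full symmetric group, so the letters over each component of $G[W]$ can be
permuted at will.
\end{proof}

The following consequence is also known from the primary decomposition of
$J_G$; see \cite{HHHKR,RR}.

\begin{cor}\label{regular}
If $v$ is a simplicial vertex of $G$, then $x_v$ is a nonzerodivisor on
$R_G$.
\end{cor}

\begin{proof}
Let $m,m'$ be monomials with $x_vm=x_vm'$ in $R_G$. They have the same
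multidegree; let $W$ be their support. Since $N(v)$ is a clique, distinct
components of $G[W]$ lie in distinct components of $G[W\cup v]$. So
Lemma~\ref{basis} gives $m=m'$ in $R_G$. Hence multiplication by $x_v$ maps
a basis of $R_G$ injectively into itself.
\end{proof}

For a finitely generated graded module $M$ over a standard graded algebra
$R$, let $t_i^R(M)$ be the largest degree in which $\Tor_i^R(M,\kk)$ is
nonzero, or $-\infty$ if there is none. Thus $R$ is Koszul exactly when
$t_i^R(\kk)\le i$ for all $i$.

A graded subalgebra $A\subseteq R$ is an \term{algebra retract} if some
graded algebra map $R\to A$ restricts to the identity on $A$. We regard
$A$-modules as $R$-modules through this map. For $W\subseteq V$, set
$\m_W=(x_w,y_w\mid w\in W)$. The composite
\[
R_{G\setminus W}\longrightarrow R_G\longrightarrow
R_G/\m_W=R_{G\setminus W}
\]
is the identity, so every induced subgraph of $G$ gives an algebra retract
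of $R_G$. The formula below is due to Herzog \cite{He}, and its consequence
for Koszul algebras is \cite[1.4]{OHH}.

\begin{lemma}\label{retract}
Let $A$ be an algebra retract of $R$, and let $M$ be a finitely generated
graded $A$-module. Then
\[
t_i^R(M)=\max_{0\le j\le i}\big\{t_j^R(A)+t_{i-j}^A(M)\big\}.
\]
In particular, $R$ is Koszul if and only if $A$ is Koszul and
$t_i^R(A)\le i$ for all $i$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal $R$-free resolution of $A$, and let $P$ be the
minimal $A$-free resolution of $M$. Form $P\otimes_AF$ using the inclusion
$A\subseteq R$. This is a complex of free $R$-modules whose differential
has entries of positive degree. Tensoring with $P$ preserves
quasi-isomorphisms, so the $R$-linear map
$P\otimes_AF\to P\otimes_AA=P\to M$ is a quasi-isomorphism. Therefore
$P\otimes_AF$ is the minimal $R$-free resolution of $M$, which gives the
formula. For the last assertion, take $M=\kk$.
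\end{proof}

We can now carry out the induction. Colon ideals like those in its first
step were computed for closed graphs in \cite[Section 1]{EHH2}.

\begin{proof}[Proof of Theorem~\ref{if}]
We use induction on $|V|$, starting from $V=\emptyset$, where $R_G=\kk$.
Take $v,u_1,\dots,u_r$ as in Lemma~\ref{vertex}, and put $R=R_G$ and
$A=R_{G\setminus v}$. The ring $A$ is Koszul by induction. By
Lemma~\ref{retract}, it is enough to show that $t_i^R(A)\le i$ for all $i$.

Consider the ideals $I_k=(x_{u_1},\dots,x_{u_k})$ of $A$, with $I_0=0$, and
put $I=I_r$. For $1\le k\le r$ and $W=\{u_1,\dots,u_{k-1}\}$, we have
\[
I_{k-1}:x_{u_k}=\m_W\qquad\text{in }A.
\]
The inclusion $\supseteq$ holds because $N(v)$ is a clique, so that
$y_wx_{u_k}=x_wy_{u_k}$ for $w\in W$. The inclusion $\subseteq$ holds
because $I_{k-1}\subseteq\m_W$ and, by Corollary~\ref{regular}, $x_{u_k}$
is a nonzerodivisor on $A/\m_W=R_{G\setminus(W\cup v)}$. Hence
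$I_k/I_{k-1}\cong(A/\m_W)(-1)$. As $A/\m_W$ is a retract of the Koszul
algebra $A$, Lemma~\ref{retract} gives $t_i^A(I_k/I_{k-1})\le i+1$.
Therefore
\begin{equation}\label{linear}
t_i^A(I)\le i+1\qquad\text{for all }i.
\end{equation}

Now let $Q=R/(x_v)$. By Corollary~\ref{regular}, $Q$ is resolved over $R$
by $0\to R(-1)\xrightarrow{x_v}R$, so $t_i^R(Q)\le i$ for all $i$. Setting
$x_v=0$ in the binomials of the edges at $v$ shows that
\[
Q=A[y_v]/(y_vI)=A\oplus(A/I)\,y_v\oplus(A/I)\,y_v^2\oplus\cdots .
\]
From this we read off an exact sequence of $R$-modules
\[
0\longrightarrow I(-1)\longrightarrow Q(-1)\xrightarrow{\;y_v\;}Q
\longrightarrow A\longrightarrow0 .
\]
Here $x_v$ and $y_v$ annihilate $I\subseteq Q$, so $R$ acts on $I$ through
the retraction. Splitting the sequence into two short exact sequences, we
get
\[
t_i^R(A)\le\max\big\{t_i^R(Q),\ t_{i-1}^R(Q)+1,\ t_{i-2}^R(I)+1\big\}
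\le\max\big\{i,\ t_{i-2}^R(I)+1\big\}.
\]
This gives $t_i^R(A)\le i$ for $i\le1$. Let $i\ge2$, and assume that
$t_j^R(A)\le j$ for all $j<i$. By Lemma~\ref{retract} and \eqref{linear},
\[
t_{i-2}^R(I)\le\max_{0\le j\le i-2}\big\{j+(i-2-j)+1\big\}=i-1 .
\]
So $t_i^R(A)\le i$ as well, and the proof is complete.
\end{proof}

\section{Hilbert Functions in Squarefree Degrees}\label{count}

\noindent
Let $G$ be any graph. For $W\subseteq V$, let $h(W)$ be the dimension of
the component of $R_G$ of multidegree $\e_W=\sum_{w\in W}\e_w$. On a
connected component $C$ of $G[W]$, a monomial of this multidegree can have
any $y$-degree from $0$ to $|C|$. Lemma~\ref{basis} therefore gives
\begin{equation}\label{h}
h(W)=\prod_{C}\big(|C|+1\big),
\end{equation}
where $C$ runs over the vertex sets of the components of $G[W]$.

Fix a vertex $v$. Since $h(\emptyset)=1$, there are unique integers $c(U)$,
for $U\subseteq V\setminus v$, such that
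\begin{equation}\label{c}
h(W\cup v)=\sum_{U\subseteq W}c(U)\,h(W\setminus U)
\qquad\text{for all }W\subseteq V\setminus v .
\end{equation}
If $R_G$ is Koszul, these integers are signed Betti numbers of the ideal
$\m_v=(x_v,y_v)$, by the usual Euler characteristic argument. Testing
Koszulness on the kernel of a retraction is an idea from \cite{EHH1}, where
it is applied to the tent by computer.

\begin{prop}\label{gap}
Suppose that $R_G$ is Koszul, and let $d\ge0$. If $c(U)=0$ whenever
$|U|=d$, then $c(U)=0$ whenever $|U|\ge d$.
\end{prop}

\begin{proof}
Let $F$ be the minimal $\ZZ^V$-graded free resolution of $\m_v$ over $R_G$.
Every multidegree occurring in $F$ is at least $\e_v$ componentwise. Since
$R_G/\m_v$ is a retract of $R_G$, Lemma~\ref{retract} shows that $F_i$ is
generated in total degree $i+1$. So the basis elements of $F$ of
multidegree $\e_{U\cup v}$ all lie in $F_{|U|}$; let $\beta(U)$ be their
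number. In multidegree $\e_{W\cup v}$ the ideal $\m_v$ coincides with
$R_G$, and counting dimensions there gives
\[
h(W\cup v)=\sum_{U\subseteq W}(-1)^{|U|}\beta(U)\,h(W\setminus U).
\]
Hence $c(U)=(-1)^{|U|}\beta(U)$ for every $U$.

Suppose that $U\ne\emptyset$ and $\beta(U)\ne0$. By minimality, a basis
element of multidegree $\e_{U\cup v}$ has nonzero image in $F_{|U|-1}$. So
$F_{|U|-1}$ has a basis element whose multidegree lies between $\e_v$ and
$\e_{U\cup v}$. That is, $\beta(U')\ne0$ for some $U'\subset U$ with
$|U'|=|U|-1$. If $|U|\ge d$, repeating this step leads to a set of size $d$
on which $c$ is nonzero.
\end{proof}

\section{Numerical Obstructions to Koszulness}\label{obs}

\noindent
It remains to prove the other half of Theorem~\ref{main}.

\begin{theorem}[\cite{EHH1}]\label{onlyif}
A graph $G$ for which $R_G$ is Koszul is chordal, claw-free, and tent-free.
\end{theorem}

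By Lemma~\ref{retract}, Koszulness passes to induced subgraphs. The theorem
therefore follows from the two lemmas below. In their proofs, every value
of $h$ is read from \eqref{h}.

\begin{lemma}
If $G$ is the claw or a cycle $C_n$ with $n\ge4$, then $R_G$ is not Koszul.
\end{lemma}

\begin{proof}
Let $v$ be a leaf of the claw or any vertex of the cycle. By \eqref{c}, we
have $c(\emptyset)=2$ and $c(p)=h(\{p,v\})-4$. So $c(p)=-1$ for $p\in N(v)$,
and $c(p)=0$ for all other $p$.

Let $p,q\in V\setminus v$ be distinct. Say that $k$ of them are adjacent to
$v$, and that they span $\varepsilon\in\{0,1\}$ edges. Since $G$ has no
triangles, $k+\varepsilon\le2$. Three vertices spanning $0$, $1$, or $2$
edges have $h=8$, $6$, or $4$, respectively. Hence
\[
c(\{p,q\})=h(\{p,q,v\})-2h(\{p,q\})+2k
=\big(8-2(k+\varepsilon)\big)-2(4-\varepsilon)+2k=0 .
\]
If $R_G$ were Koszul, Proposition~\ref{gap} with $d=2$ would reduce
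\eqref{c} for $W=V\setminus v$ to
\[
h(V)=2h(V\setminus v)-\sum_{p\in N(v)}h(V\setminus\{v,p\}).
\]
For the claw this reads $5=2\cdot4-4$. For $C_n$ it reads
$n+1=2n-2(n-1)$. Both are false.
\end{proof}

The last count is the numerical counterpart of the nonlinear fourth syzygy
found in \cite[Section 4]{LMMP}.

\begin{lemma}
If $G$ is the tent, then $R_G$ is not Koszul.
\end{lemma}

\begin{proof}
Label the tent as in Figure~\ref{fig}. We claim that the nonzero values of
$c$ are
\[
\begin{array}{c|cccccc}
U&\emptyset&\{p\}&\{q\}&\{p,q\}&\{p,q,s\}&\{p,q,s,a,b\}\\ \hline
c(U)&2&-1&-1&2&-1&1
\end{array}
\]
Then $c$ vanishes on all sets of size four but not on the set of size five,
and Proposition~\ref{gap} finishes the proof. By \eqref{c}, the claim says
that
\begin{align*}
\delta(W)={}&h(W\cup v)-2h(W)+h(W\setminus p)+h(W\setminus q)\\
&-2h(W\setminus\{p,q\})+h(W\setminus\{p,q,s\})
\end{align*}
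equals $1$ for $W=V\setminus v$ and $0$ for all other
$W\subseteq V\setminus v$, where a term $h(W\setminus U)$ is present only
if $U\subseteq W$. Up to the reflection of the tent that fixes $v$, there
are four cases.
\begin{enumerate}
\item If $p,q\notin W$, then $v$ is isolated in $G[W\cup v]$, so
$\delta(W)=h(W\cup v)-2h(W)=0$.

\item Suppose that $p\in W$ and $q\notin W$, and let the component of $p$
in $G[W]$ have $k$ vertices. Adding $v$ enlarges only this component.
Deleting $p$ leaves it connected or empty, because the neighbors of $p$ in
$W$ lie in the clique $\{a,s\}$. So $\delta(W)$ is a multiple of
$(k+2)-2(k+1)+k=0$.

\item If $p,q\in W$ and $s\notin W$, there are three sets to check:
\begin{align*}
\delta(\{p,q\})&=4-6+2+2-2=0,\\
\delta(\{p,q,a\})&=5-8+4+3-4=0,\\
\delta(\{p,q,a,b\})&=6-10+6+6-8=0.
\end{align*}

\item Suppose that $p,q,s\in W$, and let $j=|W\cap\{a,b\}|$. The first five
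sets appearing in $\delta(W)$ induce connected graphs, and the sixth
consists of $j$ isolated vertices. Thus
\[
\delta(W)=(j+5)-2(j+4)+2(j+3)-2(j+2)+2^j=2^j-j-1 .
\]
This is $0$ for $j\le1$, and it is $1$ for $j=2$, that is, for
$W=V\setminus v$. \qedhere
\end{enumerate}
\end{proof}

Theorems~\ref{if} and~\ref{onlyif} together give Theorem~\ref{main}.

Ene, Herzog, and Hibi \cite{EHH2} also ask which rings $R_G$ have a Koszul
filtration. The argument above does not answer this question: the ideals
$I_k$ have linear quotients, but the linear resolutions of the colon ideals
$\m_W$ come from Lemma~\ref{retract} and not from a filtration.

\end{document}
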